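\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{algpseudocode,algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{An Optimal Algorithm for the Matroid Secretary Problem\\ with Random Assignment and Adversarial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{Matroid Secretary Problem}, an online algorithm sees the weighted elements of a matroid one at a time and must build a heavy independent set through irrevocable decisions. In the \emph{random assignment model}, a hidden list of weights is distributed among the elements by a uniformly random bijection. Soto [SODA 2011] gave the first constant competitive algorithm for this model when the elements also arrive in random order, and the recent proof of the strong matroid secretary conjecture lowers his ratio to $e$. When an adversary chooses the order of arrival, the best known ratio has remained $16e/(e-1)\approx 25.3$.

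We give an $e$-competitive algorithm for every matroid under random assignment and adversarial order. The constant is best possible, already in rank one. The algorithm knows the matroid but not the order, runs in polynomial time, and only compares weights. It works greedily on the \emph{principal minors} of the matroid, and lets the elements of each minor serve as samples for the others. As a consequence, $e$ is also the optimal ratio for i.i.d.\ weights from an unknown distribution, in any fixed order and without prior samples.
\end{abstract}

\section{Introduction}

The classical \emph{secretary problem} asks for a rule that stops at the largest of $n$ numbers shown in random order. Lindley~\cite{lindley} and Dynkin~\cite{dynkin} found a rule that succeeds with probability at least $1/e$, which is asymptotically optimal. Babaioff, Immorlica and Kleinberg~\cite{bik} extended the problem by placing the numbers on the elements of a matroid and allowing the algorithm to keep any independent set. The extension models online auctions in which the sets of agents that can be served together form a matroid.

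If an adversary controls both the weights and the order, no constant competitive ratio is possible even in rank one. Following Oveis Gharan and Vondr\'ak~\cite{ogv}, we distinguish three ways of limiting the adversary. All three were proposed in~\cite{bik}, and they coincide for the classical problem.
\begin{compactitem}
\item \textbf{Random order, random assignment.} The adversary writes a list of weights. Both the assignment of these weights to the elements and the order of arrival are uniformly random.
\item \textbf{Random order, adversarial assignment.} The adversary decides the weight of each element, and only the order is random.
\item \textbf{Adversarial order, random assignment.} The adversary writes the list of weights and fixes the order, and only the assignment is random.
\end{compactitem}
A guarantee in either of the last two models implies the same guarantee in the first.

For the first model, Soto~\cite{soto10} obtained the ratio $2e^2/(e-1)$ by splitting the matroid into uniformly dense minors, and later improved it to about $5.7187$~\cite{soto13}. Santiago, Sergeev and Zenklusen~\cite{ssz} showed that a constant ratio is possible there without knowing the matroid beforehand.

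For the second model, the best ratio stood at $O(\log\log r)$ for matroids of rank $r$~\cite{lachish,fsz} until Singla~\cite{singla} gave a $4$-competitive algorithm and Huang~\cite{huang} an $e$-competitive one. These results are unified and extended by Abdi et al.~\cite{abdi}. They settle the first two models, and their proofs depend on the random order.

For the third model, Oveis Gharan and Vondr\'ak~\cite{ogv} combined Soto's decomposition with a threshold rule to get the ratio $40e/(e-1)$. Soto~\cite{soto13} reduced it to $16e/(e-1)$, which is the best bound we are aware of. Here the matroid must be known in advance: otherwise the ratio is $\Omega(\log n/\log\log n)$~\cite{ogv}. Better constants in a fixed order are available when the algorithm is told something about the weights, such as one prior sample per element~\cite{abdi} or the common distribution of i.i.d.\ weights~\cite{eh}. The random assignment model provides no such information.

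\paragraph{Main Result}
We determine the optimal ratio in the third model. Theorem~\ref{thm:main} gives an $e$-competitive algorithm for every matroid and every arrival order fixed independently of the assignment. Thus the main theorem of~\cite{soto10} holds with the best possible constant and without its random order hypothesis. Our result and that of~\cite{huang,abdi} are incomparable, and together they show that either source of randomness alone suffices for the ratio $e$.

Like the algorithms of~\cite{soto10,soto13,ogv}, ours runs a greedy threshold rule on each principal minor of the matroid. Those papers analyze the minors in isolation and then lose a factor $1-1/e$ in putting them together. We avoid this loss by making the minors cooperate. A minor of density $\lambda$ waits until $\lambda/2$ elements \emph{of the entire stream} have passed, and afterwards it compares each of its elements with everything seen so far. The adversary can harm a minor by presenting its elements early, but each early position can be used only once. To exploit this we put a price on the positions of the stream. Every minor, once refunded for the positions it occupies, collects more than its share, and the surplus covers the total price.

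This argument applies unless a single parallel class contains at least $5/8$ of the elements. In that case we run the classical secretary rule on the class and recurse on the matroid obtained by contracting it.

\paragraph{Additional Results}
The guarantee holds at every level: for each $j$, the expected number of selected elements among the $j$ heaviest is at least a $1/e$ fraction of the same quantity for the optimum. When no parallel class is dominant, it holds even against the fractional relaxation of the problem (Lemma~\ref{lem:spread}). We also obtain the optimal ratio $e$ for i.i.d.\ weights drawn from an unknown distribution and presented in any fixed order.

\section{Random Assignment with Adversarial Order}\label{sec:model}

We use standard matroid terminology; see Oxley~\cite{oxley}. The algorithm is given a matroid $\M=(E,\I)$ with $n$ elements and rank function $r$. An adversary chooses weights $w_1\geq\dots\geq w_n\geq0$ and an ordering $f_1,\dots,f_n$ of $E$, both hidden from the algorithm. The weights are then assigned to $E$ by a uniformly random bijection. At time $t$ the algorithm sees $f_t$, compares its weight with the earlier ones, and decides for good whether to add it to the output $\ALG$, which must stay independent. Ties are broken by independent random tags, so we treat the weights as distinct. The algorithm is $\alpha$-competitive if $\alpha\,\E[w(\ALG)]\geq\E[w(\OPT)]$ for all choices of the adversary, where $\OPT$ is the base found by the offline greedy procedure.

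Let $A_j$ be the set of elements that receive $w_1,\dots,w_j$, and put $w_{n+1}=0$. Every set $S$ has weight $\sum_j(w_j-w_{j+1})|S\cap A_j|$, and $|\OPT\cap A_j|=r(A_j)$. As in~\cite{soto10}, it therefore suffices to work one level at a time: an algorithm is $e$-competitive if
\begin{equation}\label{eq:goal}
\E|\ALG\cap A_j|\ \geq\ \frac1e\,\E[r(A_j)]\qquad\text{for every }1\leq j\leq n.
\end{equation}

Suppose that an algorithm looks only at a fixed set $D\subseteq E$. Conditioned on the set of weights given to $D$, it faces an instance of the same model, in which $A_j\cap D$ consists of the $|A_j\cap D|$ heaviest elements. Hence, if it satisfies \eqref{eq:goal} for a matroid $\N$ on $D$, then in the larger instance
\begin{equation}\label{eq:sub}
\E|\ALG\cap A_j|\ \geq\ \frac1e\,\E[r_\N(A_j\cap D)].
\end{equation}
In particular we may ignore the loops of $\M$, and from now on $\M$ is loopless.

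Conditioning i.i.d.\ weights on their multiset of values gives a random assignment, so every guarantee in our model carries over to i.i.d.\ weights from an unknown distribution. Correa, D\"utting, Fischer and Schewior~\cite{cdfs} proved that for every $\delta>0$ and all large $n$, every stopping rule earns at most $1/e+\delta$ times the expected maximum of $n$ i.i.d.\ values for some distribution. Consequently no ratio below $e$ is possible in either setting, even in rank one and even if the numerical weights may be used.

Our algorithms access the weights as follows. Let $Z_t\in\{1,\dots,t\}$ be the position of $f_t$ when $f_1,\dots,f_t$ are sorted from heaviest to lightest, and let $\xi_t$ be an independent uniform number in $(0,1)$. The \emph{relative quantile} of $f_t$ is $U_t=(Z_t-\xi_t)/t$. For the analysis we fix a level $j$ and write
\[
q=j/n,\qquad H_t=|A_j\cap\{f_1,\dots,f_t\}|.
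\]
The algorithms do not depend on $j$.

\begin{lem}\label{lem:quantile}
The variables $U_1,\dots,U_n$ are independent and uniform in $(0,1)$, and for $p\in[0,1]$,
\[
\Pr(U_t\leq p\text{ and }f_t\in A_j\mid U_1,\dots,U_{t-1})=\E\min(p,H_t/t).
\]
\end{lem}
\begin{proof}
The relative order of the first $t$ weights is uniform and is independent of the set of these weights, which determines $H_t$. So $U_1,\dots,U_t$ are independent, uniform, and independent of $H_t$. Finally, $f_t\in A_j$ if and only if $Z_t\leq H_t$, that is, $U_t\leq H_t/t$.
\end{proof}

It is convenient to multiply time by $q$, so that the stream occupies the interval $(0,j]$ and $f_t$ occupies the \emph{slot} $(q(t-1),qt]$. For $0<u\leq j$ and $p\geq0$, let $B_u$ have distribution $\Bin(j,u/j)$ and define
\[
\psi(u,p)=\E\min(p,B_u/u),\qquad h(u)=\Pr(B_u\geq1)=1-(1-u/j)^j.
\]
Define $\psi_\infty$ and $h_\infty(u)=1-e^{-u}$ in the same way, using a Poisson variable of mean $u$.

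\begin{lem}\label{lem:psi}
\begin{compactenum}[(a)]
\item The function $\psi$ is nondecreasing in $u$, and nondecreasing and concave in $p$. If $pu\leq1$ then $\psi(u,p)=p\,h(u)$. The same holds for $\psi_\infty$ and $h_\infty$.
\item $\psi\geq\psi_\infty$ and $h\geq h_\infty$.
\item $\E\min(p,H_t/t)\geq q\,\psi(qt,p/q)$ for all $p\geq 0$.
\end{compactenum}
\end{lem}
\begin{proof}
For $u<u'$ we can obtain $B_u$ from $B_{u'}$ by keeping each success with probability $u/u'$. Then $\E[B_u/u\mid B_{u'}]=B_{u'}/u'$, and Jensen's inequality gives monotonicity in $u$. The same coupling works for Poisson variables, and the rest of (a) is immediate.

Replacing a Bernoulli summand by a Poisson variable of the same mean cannot increase the expectation of a concave function of the sum. Doing this $j$ times proves (b).

The variable $H_t$ counts the successes when $j$ of the $n$ positions are drawn without replacement and the first $t$ positions are successes. By Hoeffding's comparison of sampling with and without replacement~\cite[Theorem 4]{hoeffding}, $\E[g(H_t)]\geq\E[g(B_{qt})]$ for every continuous concave $g$. This gives (c).
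\end{proof}

\section{Uniformly dense matroids}\label{sec:dense}

A loopless matroid $\N$ with ground set $D$ and rank $s$ is \emph{uniformly dense} if $|X|\leq\lambda\,r_\N(X)$ for all $X\subseteq D$, where $\lambda=|D|/s$ is its \emph{density}. Throughout the paper we use the constants
\[
a=8/5,\qquad \varphi=0.4988,\qquad \kappa=0.31.
\]
They satisfy
\begin{equation}\label{eq:chord}
\frac{1-e^{-a(1-\beta)}}{a}\ \geq\ \varphi-\kappa\beta\qquad\text{for }0\leq\beta\leq1/2,
\end{equation}
because the left side is concave, exceeds $0.49881$ at $\beta=0$, and exceeds $0.3441$ at $\beta=1/2$.

The next lemma bounds the damage caused by discarding a few elements chosen by the adversary. Its proof adapts the Poisson clock argument of Calinescu, Chekuri, P\'al and Vondr\'ak~\cite{ccpv}.

\begin{lem}\label{lem:rank}
Let $\N$ be uniformly dense as above. Let $\ell\in[0,1]^D$ satisfy $\sum_{f\in D}(1-\ell_f)=\beta\lambda$, with $0\leq\beta<1$. If $C$ contains each $f\in D$ independently with probability $1-e^{-a\ell_f/\lambda}$, then
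\[
\E[r_\N(C)]\ \geq\ (s-1)(1-e^{-a})+1-e^{-a(1-\beta)}.
\]
\end{lem}
\begin{proof}
By uniform density, $z=\ell/\lambda$ lies in the matroid polytope of $\N$, and $z(D)=s-\beta$. Among the random independent sets $I$ with marginals $z$, choose one minimizing $\E[|I|^2]$. If two sets in its support differed in size by two or more, the augmentation axiom would let us move an element from the larger to the smaller, on equal amounts of probability. This preserves the marginals and lowers $\E[|I|^2]$. Hence $|I|=s-1$ with probability $\beta$, and $|I|=s$ otherwise.

Let $y^\tau$ be the vector of marginals of $I$ conditioned on $|I|=s-1$ for $\tau\in[0,\beta)$, and conditioned on $|I|=s$ for $\tau\in[\beta,1]$. Each $y^\tau$ is in the matroid polytope, and $\int_0^1y^\tau d\tau=z$. Give each $f$ an independent Poisson clock of rate $ay^\tau_f$ at time $\tau$, and let $C_\tau$ be the set of elements whose clock has rung by time $\tau$. Then $C_1$ is distributed as $C$. For $\tau\neq\beta$, the function $R(\tau)=\E[r_\N(C_\tau)]$ satisfies
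\[
R'(\tau)=a\,\E\big[y^\tau(D\setminus\spa(C_\tau))\big]\geq a\big(y^\tau(D)-R(\tau)\big).
\]
Therefore $R(1)\geq\int_0^1ae^{-a(1-\tau)}y^\tau(D)\,d\tau$, which is the stated bound.
\end{proof}

\subsection{An algorithm for a uniformly dense part of the stream}

Algorithm~\ref{alg:dense} selects from a uniformly dense matroid $\N$ whose ground set $D$ is a subset of the stream $E$. The elements outside $D$ are never selected, but they advance the time and take part in the comparisons.

\begin{algorithm}[ht]
\caption{for a uniformly dense matroid $\N$ of density $\lambda$ on a subset $D$ of the stream.}
\label{alg:dense}
\begin{algorithmic}[1]
\State $\ALG\gets\emptyset$.
\For{each time $t$ with $f_t\in D$}
\State Let $U_t$ be the relative quantile of $f_t$ among all of $f_1,\dots,f_t$.
\State $\ell_t\gets\min(1,\max(0,t-\lambda/2))$ and $p_t\gets1-e^{-a\ell_t/\lambda}$.
\State If $U_t\leq p_t$ and $\ALG\cup\{f_t\}$ is independent in $\N$, add $f_t$ to $\ALG$.
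\EndFor
\State Return $\ALG$.
\end{algorithmic}
\end{algorithm}

A \emph{price} is a bounded, piecewise continuous function $\pi:(0,j]\to[0,\infty)$. The following theorem bounds what the algorithm collects at level $j$ once it is refunded the price of its slots. The bounds do not depend on where those slots are.

\begin{thm}\label{thm:dense}
Let $\N$ have rank $s$ and density $\lambda$, and put $x=q\lambda$. Let $J$ be the union of the slots of the elements of $D$, let $G=\E|\ALG\cap A_j|$ for the output of Algorithm~\ref{alg:dense}, and let $\pi$ be a price.
\begin{compactenum}[(a)]
\item Suppose that $m\geq0$ satisfies
\begin{align}
\pi(u)&\geq\kappa m&&\text{for }0<u\leq x/2,\label{eq:P1}\\
\psi(u,a/x)+\pi(u)&\geq m&&\text{for }x/2<u\leq j.\label{eq:P2}
\end{align}
Then $G+\int_J\pi\geq\varphi\,s\,x\,m$.
\item If $x\geq5/2$ and $\pi\geq0.124$ on $(0,5/4]$, then $G+\int_J\pi\geq0.54\,s$.
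\end{compactenum}
\end{thm}
\begin{proof}
All sums below are over the times $t$ with $f_t\in D$. Split $J$ into $J^-=J\cap(0,x/2]$ and $J^+=J\setminus J^-$. The part of the slot of $f_t$ that lies in $J^+$ has length $q\ell_t$. Define $\beta$ by $\sum_t(1-\ell_t)=\beta\lambda$. Then $J^-$ has length $\beta x$, so $\beta\leq1/2$.

Call $f_t\in D$ a \emph{candidate} if $U_t\leq p_t$. By Lemma~\ref{lem:quantile}, the set $C$ of candidates has the distribution considered in Lemma~\ref{lem:rank}. The algorithm selects a candidate exactly when the earlier candidates do not span it. Let $v_t$ be the probability that the earlier candidates do not span $f_t$; this event is determined by $U_1,\dots,U_{t-1}$. Put $\mu_t=v_tp_tx/a$. Since $p_t\leq a\ell_t/\lambda$,
\begin{equation}\label{eq:mu}
\mu_t\leq q\ell_t\qquad\text{and}\qquad\sum_t\mu_t=\frac xa\,\E[r_\N(C)].
\end{equation}
Using Lemma~\ref{lem:quantile}, then $p_t\leq a/\lambda$, and then Lemma~\ref{lem:psi}(c), we get
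\begin{equation}\label{eq:gain}
G=\sum_tv_t\,\E\min(p_t,H_t/t)\geq\sum_tv_t\,\frac{p_t\lambda}{a}\,\E\min(a/\lambda,H_t/t)\geq\sum_t\mu_t\,\psi(qt,a/x).
\end{equation}

(a) Suppose $\ell_t>0$, and let $\bar\pi_t$ be the average of $\pi$ on the part of the slot of $f_t$ in $J^+$. As $\psi$ is nondecreasing in $u$, condition \eqref{eq:P2} gives $\psi(qt,a/x)+\bar\pi_t\geq m$. The price of that part is $q\ell_t\bar\pi_t\geq\mu_t\bar\pi_t$. Hence, by \eqref{eq:gain}, \eqref{eq:mu}, Lemma~\ref{lem:rank} and \eqref{eq:chord},
\[
G+\int_{J^+}\pi\ \geq\ m\sum_t\mu_t\ \geq\ mx(s\varphi-\kappa\beta).
\]
Condition \eqref{eq:P1} gives $\int_{J^-}\pi\geq\kappa m\beta x$. Adding the two inequalities proves (a).

(b) If $\mu_t>0$ then $qt>x/2$, so $\psi(qt,a/x)\geq\psi(x/2,a/x)=(a/x)h(x/2)\geq(a/x)(1-e^{-x/2})$. Thus $G\geq(1-e^{-x/2})\E[r_\N(C)]$. Let $L\in[0,5/4]$ be the length of $J\cap(0,5/4]$. Then $\beta x\leq L+x/2-5/4$, that is, $a(1-\beta)\geq0.8+(2-1.6L)/x$. By Lemma~\ref{lem:rank},
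\[
G+\int_J\pi\geq(s-1)(1-e^{-5/4})(1-e^{-a})+g(L),
\]
where
\[
g(L)=(1-e^{-x/2})\big(1-e^{-0.8-(2-1.6L)/x}\big)+0.124L.
\]
The coefficient of $s-1$ exceeds $0.56$. Since $g$ is concave, it remains to check its endpoints. First, $g(5/4)\geq(1-e^{-5/4})(1-e^{-0.8})+0.155>0.547$. Second, $g(0)=(1-e^{-x/2})(1-e^{-0.8-2/x})$ is the product of an increasing and a decreasing function of $x$. On each of the intervals $[5/2,3]$, $[3,5]$, $[5,10]$ and $[10,\infty)$, evaluate the first factor at the left end and the second at the right end. The resulting lower bounds exceed $0.548$, $0.542$, $0.580$ and $0.546$, respectively.
\end{proof}

\section{Principal sequence and general matroids}\label{sec:general}

We use the following decomposition, which Soto brought to this problem. See~\cite[Section 4]{soto10}, and~\cite{narayanan,fujishige} for the underlying theory.

\begin{thm}[Principal sequence]\label{thm:principal}
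Every loopless matroid $\M$ on a nonempty set $E$ has a chain of flats $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k=E$ such that the \emph{principal minors} $\M_i=(\M/F_{i-1})|_{F_i\setminus F_{i-1}}$ are uniformly dense, with densities $\lambda_1>\dots>\lambda_k$. The chain can be computed in polynomial time from an independence oracle.
\end{thm}

Let $r_i$ be the rank of $\M_i$ and put $x_i=q\lambda_i$. Then $r(F_i)=r_1+\dots+r_i$ and $\sum_ir_ix_i=j$. If $i$ is the number of minors with $q\lambda_{i'}\geq1$, taking expectations in $r(A_j)\leq r(F_i)+|A_j\setminus F_i|$ gives the bound used in~\cite{soto10}:
\begin{equation}\label{eq:relax}
\E[r(A_j)]\ \leq\ \sum_{i=1}^kr_i\min(1,x_i).
\end{equation}
The right side is the fractional relaxation at level $j$, in which each element can be used with probability at most $q$.

If $\lambda_1\geq5n/8$, then $r_1\lambda_1\leq n$ forces $r_1=1$. In this case $F_1$ is a parallel class, which we call \emph{dominant}.

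\begin{algorithm}[ht]
\caption{for a loopless matroid $\M$ with $n$ elements.}
\label{alg:main}
\begin{algorithmic}[1]
\State If $n=0$, return $\emptyset$. Otherwise compute the principal minors $\M_1,\dots,\M_k$.
\If{$\lambda_1<5n/8$}
\State Run Algorithm~\ref{alg:dense} on all the $\M_i$ simultaneously, with common quantiles $U_t$.
\Else
\State\label{line:classic} Let $\theta=|F_1|/e$. Counting and comparing only the elements of $F_1$, select the first one
\Statex\hspace{\algorithmicindent}whose arrival number $t$ and relative quantile satisfy $U_t\leq1-\max(\theta,t-1)/\max(\theta,t)$.
\State Simultaneously, run Algorithm~\ref{alg:main} on $\M/F_1$, counting and comparing only its elements.
\EndIf
\State Return all the selected elements.
\end{algorithmic}
\end{algorithm}

A union of independent sets of successive minors is independent in $\M$, so Algorithm~\ref{alg:main} is feasible. After a polynomial time preprocessing, each arrival needs at most $n$ comparisons, one biased coin and one independence test.

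\begin{thm}\label{thm:main}
For every matroid, every list of weights and every fixed arrival order, Algorithm~\ref{alg:main}, applied after deleting the loops, satisfies \eqref{eq:goal}. In particular, it is $e$-competitive under random assignment and adversarial order, and this ratio is optimal.
\end{thm}

The proof needs one lemma for each branch of the algorithm. The first is proved in Section~\ref{sec:prices}.

\begin{lem}\label{lem:spread}
If $\lambda_1<5n/8$, then $\E|\ALG\cap A_j|\geq\frac1e\sum_ir_i\min(1,x_i)$ for every $j$.
\end{lem}

Line~\ref{line:classic} is the classical secretary rule with a sample of fractional size. The second lemma says that on a dominant class this rule finds one of the two heaviest elements of the whole matroid with probability at least $1/e$.

\begin{lem}\label{lem:dominant}
Suppose that $\gamma=|F_1|/n\geq5/8$. The probability that line~\ref{line:classic} selects an element of $A_j$ is at least $\gamma/e$ if $j=1$, and at least $1/e$ if $j\geq2$.
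\end{lem}
\begin{proof}
The rule ignores the elements outside $F_1$, so we may assume that $F_1$ arrives first. Put $p_t=1-\max(\theta,t-1)/\max(\theta,t)$. The probability that the rule stops at time $t$ is
\[
p_t\prod_{t'<t}(1-p_{t'})=\frac{\theta}{\max(\theta,t-1)}-\frac{\theta}{\max(\theta,t)}=\int_{\max(\theta,t-1)}^{\max(\theta,t)}\frac{\theta}{u^2}\,du.
\]
Since $p_t\leq1/t$, we have $\E\min(p_t,H_t/t)=p_t\Pr(H_t\geq1)\geq p_t(1-(1-t/n)^j)$. By Lemma~\ref{lem:quantile}, the probability in the statement is at least
\[
\int_\theta^{|F_1|}\frac{\theta}{u^2}\Big(1-\big(1-\tfrac un\big)^j\Big)du.
\]
For $j=1$ this equals $\gamma/e$. It increases with $j$, and for $j=2$ it equals $\gamma\big(2-(1-1/e)\gamma\big)/e$. The numerator is increasing for $\gamma\in[0,1]$ and exceeds $1.003$ at $\gamma=5/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$; the empty matroid is trivial. If $\lambda_1<5n/8$, the result follows from Lemma~\ref{lem:spread} and \eqref{eq:relax}.

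Otherwise $F_1$ is a flat of rank one, and $\M'=\M/F_1$ is loopless. By induction and \eqref{eq:sub}, the recursive call selects in expectation at least $\E[r_{\M'}(A_j\setminus F_1)]/e$ elements of $A_j$. For $j=1$ this is $(1-\gamma)/e$, and Lemma~\ref{lem:dominant} supplies the missing $\gamma/e$. For $j\geq2$, the same lemma gives
\[
\E|\ALG\cap A_j|\geq\frac1e\,\E\big[1+r_{\M'}(A_j\setminus F_1)\big]=\frac1e\,\E[r(A_j\cup F_1)]\geq\frac1e\,\E[r(A_j)].
\]
Optimality was shown in Section~\ref{sec:model}.
\end{proof}

\section{Matroids without a dominant class}\label{sec:prices}

In this section we prove Lemma~\ref{lem:spread}. Let $G_i$ be the expected number of elements of $A_j$ selected from $\M_i$, and let $J_i$ be the union of the slots of its elements. The sets $J_i$ partition $(0,j]$, so for every price $\pi$,
\begin{equation}\label{eq:sum}
\E|\ALG\cap A_j|=\sum_{i=1}^k\Big(G_i+\int_{J_i}\pi\Big)-\Pi,\qquad\text{where }\Pi=\int_0^j\pi.
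\end{equation}
We choose a price for each $j$ and bound the summands by Theorem~\ref{thm:dense}. The only facts about the matroid that we use are
\[
\sum_ir_ix_i=j\qquad\text{and}\qquad x_i\leq x_1<5j/8.
\]
Note also that $u>x/2$ implies $a/x\geq0.8/u$, so by Lemma~\ref{lem:psi}(a),
\begin{equation}\label{eq:early}
\psi(u,a/x)\geq0.8\,h(u)/u\qquad\text{for }u>x/2.
\end{equation}

\subsection{The heaviest element}

Let $j=1$. Then $h(u)=u$ and $\psi(u,p)=\min(1,pu)$. Put $y=5/8$, and set $\pi(u)=\kappa$ for $u\leq y/2$ and $\pi(u)=1-\psi(u,a/y)$ for $u>y/2$.

We apply Theorem~\ref{thm:dense}(a) with $m=1$ to every minor. Condition \eqref{eq:P1} holds because $x_i\leq y$. Condition \eqref{eq:P2} follows from \eqref{eq:early} and $0.8+\kappa\geq1$ when $u\leq y/2$, and from $a/x_i\geq a/y$ when $u>y/2$. The total price is
\[
\Pi=\frac{\kappa y}2+y\int_{1/2}^{5/8}(1-av)\,dv=0.1675\,y<0.105.
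\]
By \eqref{eq:sum}, $\E|\ALG\cap A_1|\geq\varphi-0.105>1/e$, as required.

\subsection{The two heaviest elements}

Let $j=2$. Then $h(u)=u-u^2/4$ and $\Pr(B_u=2)=u^2/4$, so
\[
\psi(u,p)=\begin{cases}
p\,(u-u^2/4)&\text{if }pu\leq1,\\
1-(2-pu)\,u/4&\text{if }1\leq pu\leq2,\\
1&\text{if }pu\geq2.
\end{cases}
\]
Put $y=\max(1,x_1)\in[1,5/4]$, and set $\pi(u)=0.25+0.06y$ for $u\leq y/2$ and $\pi(u)=1-\psi(u,a/y)$ for $u>y/2$.

Again take $m=1$ for every minor. Condition \eqref{eq:P1} holds because $0.25+0.06y\geq\kappa$. For $x_i/2<u\leq y/2$, inequality \eqref{eq:early} gives
\[
\psi(u,a/x_i)+\pi(u)\geq(0.8-0.1y)+(0.25+0.06y)\geq1.
\]
For $u>y/2$, condition \eqref{eq:P2} follows from $a/x_i\geq a/y$. Substituting $u=yv$, we compute
\begin{align*}
\Pi&=\frac y2(0.25+0.06y)+y\int_{1/2}^{5/8}\Big(1-av+\frac{ayv^2}4\Big)dv+y^2\int_{5/8}^{5/4}\frac{(2-av)v}4\,dv\\
&=0.1375\,y+\Big(0.03+\frac{61}{3840}+\frac{25}{384}\Big)y^2\ \leq\ 0.1375\,y+0.111\,y^2.
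\end{align*}
By \eqref{eq:sum}, $\E|\ALG\cap A_2|\geq2\varphi-0.1375y-0.111y^2$. On the other hand, $\sum_ir_i\min(1,x_i)\leq2-(y-1)$. So it is enough to have
\[
2\varphi-0.1375\,y-0.111\,y^2\ \geq\ (3-y)/e\qquad\text{for }1\leq y\leq5/4.
\]
The left side is concave and the right side is linear. At $y=1$ the left side exceeds $0.749$ and the right side is below $0.736$. At $y=5/4$ the corresponding bounds are $0.652$ and $0.644$. This completes the case $j=2$.

\subsection{Three or more elements}

Let $j\geq3$. Put $c=0.74$, and let $d$ be $0.2$, $0.14$ or $0.105$ according as $j=3$, $j=4$ or $j\geq5$. Define
\[
m(x)=\frac{c}{\max(1,x)}+d,\qquad
\pi(u)=\begin{cases}\kappa\,m(2u)&\text{if }u\leq5/4,\\0&\text{if }u>5/4.\end{cases}
\]
The total price is
\[
\Pi=\kappa\Big(\frac c2\big(1+\ln\tfrac52\big)+\frac54d\Big)\leq0.2198+0.3875\,d.
\]

For $j\geq5$, in the rest of this subsection $\psi$ and $h$ stand for $\psi_\infty$ and $h_\infty$. By Lemma~\ref{lem:psi}(b) this only makes \eqref{eq:P2} harder to satisfy, and \eqref{eq:early} remains valid. In all three cases $h$ is concave, $h(0)=0$, and $h'(u)\geq1-u$.

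We need the five numerical inequalities in the table below. Each entry shows the left side rounded down and the right side rounded up. For the third row, note that $\psi(5/4,a)=\frac45\big(2-2\Pr(B=0)-\Pr(B=1)\big)$, where $B$ is the binomial or Poisson variable of mean $5/4$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cl|c|c|c}
&&j=3&j=4&j\geq5\\\hline
\mathrm{(I)}&a\,h(\tfrac12)\geq(1-\kappa)(c+d)&0.674\geq0.649&0.662\geq0.608&0.629\geq0.584\\
\mathrm{(II)}&a\,h(\tfrac58)\geq c+d-\kappa\,m(\tfrac52)&0.806\geq0.787&0.789\geq0.745&0.743\geq0.721\\
\mathrm{(III)}&\psi(\tfrac54,a)\geq c+d&0.942\geq0.940&0.917\geq0.880&0.855\geq0.845\\
\mathrm{(IV)}&\tfrac{16}{25}h(\tfrac54)\geq m(\tfrac52)&0.512\geq0.496&0.497\geq0.436&0.456\geq0.401\\
\mathrm{(V)}&\min(j,5)\,\varphi d\geq\Pi&0.299\geq0.298&0.279\geq0.275&0.2618\geq0.2605
\end{array}
\]

\begin{Claim}\label{claim:feasible}
If $0<x\leq5/2$, then conditions \eqref{eq:P1} and \eqref{eq:P2} hold with $m=m(x)$.
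\end{Claim}
\begin{proof}
Condition \eqref{eq:P1} holds because $m(\cdot)$ is nonincreasing. For \eqref{eq:P2}, suppose first that $x/2<u\leq1/2$. Then $m(x)=m(2u)=c+d$. By \eqref{eq:early} and the concavity of $h$, we have $\psi(u,a/x)\geq a\,h(1/2)$, and (I) gives the inequality.

Now let $u\geq1/2$. Raising a value $x<1$ to $1$ leaves $m(x)$ unchanged and does not increase $\psi(u,a/x)$, so we may assume $1\leq x\leq\min(2u,5/2)$. On this range, $\psi(u,a/x)-m(x)$ is a concave function of $1/x$. It is therefore enough to check the two extreme values of $x$.

For $u>5/4$ these values are $x=1$ and $x=5/2$. Since $\psi$ is nondecreasing in $u$, they are covered by (III) and (IV).

For $1/2\leq u\leq5/4$ they are $x=2u$ and $x=1$. When $x=2u$, multiplying \eqref{eq:P2} by $u$ turns it into
\[
0.8\,h(u)\geq(1-\kappa)(c/2+du).
\]
This compares a concave function with a linear one, and it holds at $u=1/2$ by (I) and at $u=5/4$ by (IV). When $x=1$, we need
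\[
\psi(u,a)+\kappa\Big(\frac c{2u}+d\Big)\geq c+d.
\]
For $5/8\leq u\leq5/4$ this follows from (II), since $\psi(u,a)\geq\psi(5/8,a)=a\,h(5/8)$. For $1/2\leq u\leq5/8$ we have $\psi(u,a)=a\,h(u)$, so the left side has derivative at least $\frac38a-2\kappa c>0$. At $u=1/2$ the inequality is (I).
\end{proof}

\begin{Claim}\label{claim:share}
For every $i$,
\[
G_i+\int_{J_i}\pi\ \geq\ r_i\Big(\frac{\min(1,x_i)}e+\varphi d\min(x_i,25/8)\Big).
\]
\end{Claim}
\begin{proof}
If $x_i\leq5/2$, then Claim~\ref{claim:feasible} and Theorem~\ref{thm:dense}(a) give the lower bound
\[
\varphi\,r_ix_i\,m(x_i)=r_i\big(\varphi c\min(1,x_i)+\varphi d\,x_i\big),
\]
and $\varphi c>0.369>1/e$. If $x_i>5/2$, then $j\geq5$ because $x_i<5j/8$. In this case $\pi\geq\kappa\,m(5/2)>0.124$ on $(0,5/4]$, so Theorem~\ref{thm:dense}(b) gives the lower bound $0.54\,r_i$. This suffices, as $1/e+\frac{25}8\varphi d<0.532$.
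\end{proof}

Finally, we check that
\begin{equation}\label{eq:mass}
\sum_ir_i\min(x_i,25/8)\geq\min(j,5).
\end{equation}
List each $x_i$ exactly $r_i$ times; the entries of this list add up to $j$. If no entry exceeds $25/8$, the left side of \eqref{eq:mass} equals $j$. If at least two entries do, it is at least $25/4$. If exactly one does, then $j>5$ and the other entries add up to more than $3j/8$, so the left side is at least $25/8+15/8=5$.

Combining \eqref{eq:sum}, Claim~\ref{claim:share}, \eqref{eq:mass} and (V), we obtain
\[
\E|\ALG\cap A_j|\ \geq\ \frac1e\sum_ir_i\min(1,x_i)+\min(j,5)\,\varphi d-\Pi\ \geq\ \frac1e\sum_ir_i\min(1,x_i).
\]
This proves Lemma~\ref{lem:spread}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
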